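\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\sq}[1]{\langle#1\rangle}
\newcommand{\sm}{\text{-}\!\sum}

\title{The next best thing to a P-point is a sum in a larger model}
\author{Claude}
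\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blass, Dobrinen, and Raghavan on the
ultrafilter added by $\Pset(\om^2)/(\Fin\otimes\Fin)$. This ultrafilter is a
weak P-point and not a P-point, has one isomorphism class of non-principal
strict Rudin-Keisler predecessors, and has optimal partition properties. It is
not Tukey above $[\om_1]^{<\om}$, has only continuum many Tukey predecessors,
and is not basically generated. The proof passes to a larger model with the
same reals, where the ultrafilter is a sum of generic selective ultrafilters.
It uses only basic forcing and Ramsey's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Forcing with $\Pset(\om)/\Fin$ adds a selective ultrafilter. Blass, Dobrinen,
and Raghavan \cite{bdr} analyzed the ultrafilter added by the two-dimensional
version of this quotient. Our purpose is to derive their results from a single
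construction. We first recall the notions involved.

For a set $a$ of ordered pairs, $a(i)=\{m:\sq{i,m}\in a\}$ is its $i$-th
\emph{section}. The sets $\{n\}\times\om$ are the \emph{columns} of
$\om^2=\om\times\om$, and $\pi_1:\om^2\to\om$ is the first projection. We write
$a\sse^*b$ when $a-b$ is finite.

\begin{df}
Let $\II=\Fin\otimes\Fin$ be the ideal of subsets of $\om^2$ that have only
finitely many infinite sections. Let $\bP=\Pset(\om^2)-\II$, with $q\le p$ if
$q-p\in\II$. A condition is \emph{standard} if each of its sections is empty
or infinite.
\end{df}

Every condition has a standard subset, obtained by deleting its finite
sections.

\begin{df}
Let $\WW$ be a non-principal ultrafilter on a countable set $S$. It is
\emph{selective} (a \emph{P-point}) if each $f:S\to\om$ becomes constant or
one-to-one (constant or finite-to-one) on some member of $\WW$. It is a
\emph{weak P-point} if, given countably many other non-principal ultrafilters
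on $S$, some member of $\WW$ lies in none of them. It is
\emph{$(n,h)$-weakly Ramsey} if each finite coloring of $[S]^n$ takes at most
$h$ values on $[W]^n$ for some $W\in\WW$.
\end{df}

The values of $h$ that matter here count the ways in which the coordinates of
$n$ points can be arranged.

\begin{df}
An \emph{$n$-type} is a linear preorder of the symbols
$\xi_1,\dots,\xi_n$, $\eta_1,\dots,\eta_n$ in which $\eta_1<\dots<\eta_n$,
each $\xi_i<\eta_i$, and no $\eta_i$ is tied with another symbol. An
$n$-element subset of $\om^2$ \emph{has type} $\tau$ if it can be listed as
$\sq{\xi_1,\eta_1},\dots,\sq{\xi_n,\eta_n}$ with its coordinates ordered
according to $\tau$. The number of $n$-types is $T(n)$.
\end{df}

The ultrafilters \emph{Rudin-Keisler below} $\WW$ are its images
$f(\WW)=\{a:f^{-1}[a]\in\WW\}$. For directed sets, $D$ is \emph{Tukey below}
$E$, written $D\le_TE$, if some map $D\to E$, called a \emph{Tukey map}, sends
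unbounded sets to unbounded sets. Filters are directed by $\supseteq$, and
$[\om_1]^{<\om}$ by $\sse$. The following sufficient condition for
$[\om_1]^{<\om}\not\le_T\WW$ comes from Dobrinen and Todorcevic \cite{dt}.

\begin{df}
An ultrafilter $\WW$ on $S$ is \emph{basically generated} if it has a base
$\BB$ such that, whenever a sequence $\sq{b_n}$ from $\BB$ converges in $2^S$
to a member of $\BB$, we have $\bigcap_{n\in X}b_n\in\WW$ for some infinite
$X\sse\om$.
\end{df}

\begin{main}[Blass, Dobrinen, Raghavan \cite{bdr}]
Let $\GG$ be $\bP$-generic over $V$. In $V[\GG]$, $\GG$ is an ultrafilter on
$\om^2$ with the following properties.
\begin{enumerate}
\item $\GG$ is a weak P-point but not a P-point.
\item $\UU=\pi_1(\GG)$ is selective, and the non-principal ultrafilters
strictly Rudin-Keisler below $\GG$ are exactly those isomorphic to $\UU$.
\item For all $n\ge2$, $\GG$ is $(n,T(n))$-weakly Ramsey, whereas no
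non-P-point is $(n,T(n)-1)$-weakly Ramsey.
\item $[\om_1]^{<\om}\not\le_T\GG$. In particular, $\GG$ does not have the
maximal Tukey type $[\mathfrak c]^{<\om}$.
\item Only continuum many ultrafilters on $\om$ are Tukey below $\GG$.
\item $\GG$ is not basically generated.
\end{enumerate}
\end{main}

In \cite{bdr} these assertions require separate constructions. Part (1) is
divided into four cases, one of which needs a fusion. Part (3) uses a partition
theorem for analytic sets and an absoluteness argument. Parts (4) and (5) each
use a long fusion on names, and a second proof of (5) uses a theorem from
\cite{rt} on basically generated ultrafilters. Part (6) uses a recursion of
length $\om_1$. Dobrinen \cite{ell} later found a topological Ramsey space
dense in $\bP$. It gives another route to the partition relations and to the
analysis of Tukey reductions, and it yields the exact Tukey structure below
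$\GG$, a further result that we do not treat.

Our proof rests on the fact that a countable power $\bQ$ of $\Pset(\om)/\Fin$
projects onto $\bP$. We may therefore assume that $V[\GG]$ lies inside a
$\bQ$-extension $V[H]$, and there $\GG$ \emph{equals} a sum
\[
\UU\sm_n\VV_n=\{a\sse\om^2:\{n:a(n)\in\VV_n\}\in\UU\}.
\]
Two features of this situation do the work. First, $H$ is a filter on a
countable set which admits diagonal intersections, just as a P-point does. This
gives (4) and (5), with no need to consider names. Second, changing finitely
many of the $\VV_n$ does not change $\GG$. This is the additional fact behind
(1) and (6). Parts (2) and (3) are direct density arguments.

Several ingredients come from earlier work. The closest is Raghavan's proof of
(5) in \cite{rag} and \cite[Section~5]{bdr}. It already forms a sum of generic
selective ultrafilters, and its density argument contains the computation in
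Lemma~\ref{proj}(a) below. There the sum serves to analyze an auxiliary map
from the ground model; here it is identified with $\GG$ itself. The idea that a
sum can be $\bP$-generic over an inner model should also be credited to Blass
\cite{cons}, who proves infinitary partition relations for both kinds of
ultrafilter and obtains ``complete combinatorics'' for $\bP$. Our projection is
the map used in \cite{dt} to bound the Tukey type of a sum by that of a
product. Sections~\ref{sec:omega1} and~\ref{sec:maps} adapt to $H$ the
arguments of \cite{dt,rt} for P-points and their sums. Reducing colorings of
$\om^2$ to Ramsey's theorem is a known method; see, for example, \cite{bghr}.
No result of these papers is assumed in our proofs.

Section~\ref{sec:sum} constructs the larger model, and Section~\ref{sec:comb}
proves (1)--(3). The last three sections prove (4), (5), and (6) in turn.
Section~\ref{sec:maps} also recovers the canonical forms that \cite{bdr} gives
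for monotone maps and Tukey reductions.

\section{The Generic Ultrafilter as a Sum}\label{sec:sum}

\subsection{A Projection}

Let $J=\om\cup\{*\}$, where $*$ is a new index.

\begin{df}
Let $\bQ$ consist of the sets $x\sse J\times\om$ such that $x(i)$ is infinite
for every $i\in J$. Put $y\le x$ if $y(i)\sse^*x(i)$ for every $i\in J$. For
$x\in\bQ$, let
\[
\rho(x)=\{\sq{n,m}\in\om^2:n\in x(*)\text{ and }m\in x(n)\}.
\]
\end{df}

The map $\rho:\bQ\to\bP$ preserves order. The forcing $\bQ$ is countably
closed, as one sees by taking a pseudo-intersection in each section. So it
preserves $\om_1$ and adds no $\om$-sequences of elements of $V$.

\begin{la}\label{proj}
Let $x\in\bQ$.
\begin{enumerate}
\item[(a)] Every standard $u\sse\rho(x)$ equals $\rho(y)$ for some $y\sse x$
in $\bQ$.
\item[(b)] If $H$ is $\bQ$-generic over $V$, then
$\GG_H=\{p\in\bP:\exists y\in H\ \rho(y)\le p\}$ is $\bP$-generic over $V$.
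\item[(c)] For each sentence $\sigma$ of the forcing language of $\bP$,
$\rho(x)$ forces $\sigma$ if and only if $x$ forces that $\sigma$ holds in
$V[\GG_H]$.
\end{enumerate}
\end{la}

\begin{proof}
For (a), let $y(*)=\pi_1[u]$, let $y(n)=u(n)$ for $n\in\pi_1[u]$, and let
$y(n)=x(n)$ for the other $n\in\om$.

If $p\le\rho(x)$, then (a), applied to a standard subset of $p\cap\rho(x)$,
gives $y\le x$ with $\rho(y)\sse p$. Hence the preimage of a dense open set
under $\rho$ is dense, which proves (b). In (c), the forward implication is
clear. If $\rho(x)$ does not force $\sigma$, take $p\le\rho(x)$ forcing
$\neg\sigma$. The corresponding $y\le x$ forces that $\sigma$ fails in
$V[\GG_H]$.
\end{proof}

By (c) with $x=J\times\om$, it suffices to prove the Main Theorem for generic
filters of the form $\GG_H$. \emph{From now on, $H$ is $\bQ$-generic over $V$
and $\GG=\GG_H$.} The models
\[
V\sse V[\GG]\sse V[H]
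\]
have the same reals and the same $\om_1$. In particular, an ultrafilter on
$\om$ or $\om^2$ in $V[\GG]$ is still one in $V[H]$. Both $H$ and $\GG$ are
closed under supersets and finite intersections. In $V[H]$, define
\[
\CC=\{\rho(x):x\in H\},\qquad \VV_i=\{x(i):x\in H\}\quad(i\in J).
\]
Since $\rho(x\cap y)=\rho(x)\cap\rho(y)$, the family $\CC$ is closed under
finite intersections. Each $\VV_i$ is generic for $\Pset(\om)/\Fin$. It is
therefore a selective ultrafilter, because a function on an infinite set is
constant or one-to-one on an infinite subset.

\begin{prop}\label{sum}
$\GG$ is an ultrafilter with base $\CC$, and $\GG=\VV_*\sm_n\VV_n$. In
particular, $\UU=\pi_1(\GG)$ is the selective ultrafilter $\VV_*$.
\end{prop}

\begin{proof}
Both $\GG$ and the sum are proper filters that include $\CC$. Let
$a\sse\om^2$. Every condition in $\bP$ has a standard subset that is included
in $a$ or disjoint from $a$. By Lemma~\ref{proj}(a) and genericity, some member
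of $\CC$ is included in $a$ or disjoint from $a$. In the first case $a$ belongs
to both filters, and in the second to neither.
\end{proof}

\subsection{Finite Changes and Diagonal Intersections}

We now establish the two features mentioned in the introduction.

\begin{la}\label{change}
Suppose $x,y\in\bQ$ satisfy $x(*)=y(*)$ and $x(n)=y(n)$ for all but finitely
many $n$. Then $x$ and $y$ force the same sentences of the forcing language of
$\bP$ to hold in $V[\GG]$. Consequently, $\VV_n\notin V[\GG]$ for every
$n\in\om$.
\end{la}

\begin{proof}
The conditions $\rho(x)$ and $\rho(y)$ are equal modulo $\II$, so
Lemma~\ref{proj}(c) gives the first assertion. Suppose $x$ forces $\VV_n$ to be
the value of a $\bP$-name $\dot\WW$. Split $x(n)$ into infinite sets $a$ and
$b$. Shrinking $x(n)$ to $a$ forces $a\in\dot\WW$, and shrinking it to $b$
forces $a\notin\dot\WW$. This contradicts the first assertion.
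\end{proof}

Fix in $V$ finite sets $F_0\sse F_1\sse\cdots$ with union $J\times\om$.

\begin{la}\label{diag}
For every sequence $\sq{z_n:n\in\om}\in V[H]$ of members of $H$, there is
$x\in H$ such that
\[
x-F_n\sse z_0\cap\dots\cap z_n\quad\text{for infinitely many }n.
\]
In particular, $x-z_k$ is finite for every $k$.
\end{la}

\begin{proof}
The sequence lies in $V$, and we may assume that it is $\sse$-decreasing. By
genericity, it suffices to find such an $x\in\bQ$ below any $y$ that is
compatible with every $z_n$. All sections of each $y\cap z_n$ are then
infinite. List $J$ as $i_0,i_1,\dots$, with every index occurring infinitely
often. Let $n_0=0$. Given $n_k$, choose a point
\[
t_k\in(y\cap z_{n_k})-F_{n_k}
\]
with first coordinate $i_k$, and then choose $n_{k+1}>n_k$ with
$t_k\in F_{n_{k+1}}$. The points $t_k$ are distinct, so $x=\{t_k:k\in\om\}$ is
a condition below $y$. For each $k$ we have
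$x-F_{n_k}=\{t_l:l\ge k\}\sse z_{n_k}$.
\end{proof}

\section{Combinatorial Properties of $\GG$}\label{sec:comb}

This section proves parts (1)--(3) of the Main Theorem, which are due to Blass.
The lower bound in (3) is attributed in \cite{bdr} to Galvin, and we include
its usual proof.

\subsection{Rudin-Keisler Predecessors}

Every member of $\GG$ has infinitely many infinite sections, so $\pi_1$
witnesses that $\GG$ is not a P-point. Non-principal images of P-points are
P-points, so the selective ultrafilter $\UU$ is strictly below $\GG$. The next
proposition therefore completes (2).

\begin{prop}
For every $f:\om^2\to\om$, the ultrafilter $f(\GG)$ is principal, isomorphic
to $\UU$, or isomorphic to $\GG$.
\end{prop}

\begin{proof}
Given a standard condition, shrink each of its nonempty columns to an infinite
set on which $f$ is constant or one-to-one, and keep infinitely many columns of
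the same kind. If $f$ is constant on each, keep infinitely many on which the
constants are all equal or all distinct. If $f$ is one-to-one on each, pick
points one at a time, visiting every remaining column infinitely often and
never repeating a value of $f$. By density, $\GG$ contains a set on which $f$
is constant, or is a one-to-one function of the first coordinate, or is
one-to-one. These cases give the three alternatives.
\end{proof}

\subsection{Partition Relations}

Call a subset of $\om^2$ \emph{tidy} if each of its points $\sq{i,j}$ has
$i<j$, distinct points have distinct second coordinates, and no number occurs
as both a first and a second coordinate. An $n$-element set has a type exactly
when it is tidy, and the type is then unique.

\begin{thm}
For every finite coloring of $[\om^2]^n$, there is a tidy $q\in\GG$ such that
the color of a member of $[q]^n$ depends only on its type. Hence $\GG$ is
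$(n,T(n))$-weakly Ramsey.
\end{thm}

\begin{proof}
The coloring lies in $V$, so it suffices to find such a condition $q$ inside
any standard $p$. Choose numbers $c_i\in\pi_1[p]$ and $d_{ij}\in p(c_i)$, for
$i<j<\om$, in the order
\[
c_0<d_{01}<c_1<d_{02}<d_{12}<c_2<d_{03}<d_{13}<d_{23}<c_3<\cdots,
\]
and put $e(i,j)=\sq{c_i,d_{ij}}\in p$. A larger last subscript gives a larger
number, so $e$ maps each finite tidy set to a tidy set of the same type.

A set of a given type $\tau$ is determined by the set of its coordinates, and
the number of these depends only on $\tau$. Apply Ramsey's theorem once for
each $\tau$. This gives an infinite $M\sse\om$ such that, for tidy
$a\in[M\times M]^n$, the color of $e[a]$ depends only on the type of $a$. Take
pairwise disjoint infinite sets $A,B_0,B_1,\ldots\sse M$. Then
\[
r=\{\sq{i,j}:i\in A,\ j\in B_i,\ i<j\}
\]
is a tidy condition, and $q=e[r]$ is as required.
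\end{proof}

\begin{prop}
A non-principal ultrafilter $\WW$ on $\om$ that is not a P-point is not
$(n,T(n)-1)$-weakly Ramsey.
\end{prop}

\begin{proof}
Let $f$ witness that $\WW$ is not a P-point, and put $g(m)=\sq{f(m),m}$. Color
$s\in[\om]^n$ by the type of $g[s]$, using an arbitrary type if it has none.
Let $W\in\WW$. Then $g[W]\in\bP$, since otherwise $W$ would be a finite union
of sets on which $f$ is constant or finite-to-one. Take a standard
$p\sse g[W]$. Any type occurs in $p$: choose increasing values for its symbols
in the prescribed order, giving tied symbols the same value, with
$\xi_i\in\pi_1[p]$ and $\eta_i\in p(\xi_i)$. Thus all $T(n)$ colors occur on
$[W]^n$.
\end{proof}

\subsection{$\GG$ is a Weak P-point}

\begin{thm}\label{wpp}
In $V[\GG]$, the ultrafilter $\GG$ is a weak P-point.
\end{thm}

\begin{proof}
Let $\WW_k\in V[\GG]$, for $k\in\om$, be non-principal ultrafilters on $\om^2$
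other than $\GG$. Working in $V[H]$, choose $z_k\in H$ as follows.
\begin{itemize}
\item If $\WW_k$ contains no column, choose $z_k$ with
$\rho(z_k)\notin\WW_k$. This is possible because $\CC$ is a base for $\GG$.
\item If $\WW_k$ contains the column $\{n\}\times\om$, choose $z_k$ with
$\{n\}\times z_k(n)\notin\WW_k$. This is possible because the ultrafilter
$\{a:\{n\}\times a\in\WW_k\}$ lies in $V[\GG]$, so it differs from $\VV_n$ by
Lemma~\ref{change}.
\end{itemize}
By Lemma~\ref{diag}, take $x\in H$ with every $x-z_k$ finite. In the first
case, $\rho(x)-\rho(z_k)$ is covered by finitely many columns. In the second,
$\rho(x)(n)\sse^*z_k(n)$. So the set $\rho(x)\in\GG$ belongs to no $\WW_k$.
\end{proof}

\section{$\GG$ is not Tukey above $[\om_1]^{<\om}$}\label{sec:omega1}

Part (4) is due to Dobrinen. We deduce it, and later part (5), from the
following compactness property of the base $\CC$. Say that a family
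\emph{covers} a set $u$ if a single member of the family includes $u$.

\begin{la}\label{compact}
In $V[H]$, let $\XX_j\sse\CC$ for $j\in\om$. There is $p\in\CC$ such that, for
all $u\sse p$ and all $j$, if $\XX_j$ covers every finite subset of $u$, then
$\XX_j$ covers $u$.
\end{la}

\begin{proof}
For each $j$ and each finite $s\sse J\times\om$, choose, if possible,
$z_{s,j}\in H$ with $s\sse z_{s,j}$ and $\rho(z_{s,j})\in\XX_j$. Otherwise let
$z_{s,j}=J\times\om$. Apply Lemma~\ref{diag} to the finite intersections
\[
z_n=\bigcap\{z_{s,j}:s\sse F_n,\ j\le n\}
\]
to obtain $x\in H$, and let $p=\rho(x)$.

For $u\sse\om^2$ write $\hat u=u\cup(\{*\}\times\pi_1[u])$, so that
$u\sse\rho(z)$ if and only if $\hat u\sse z$. Suppose that $u\sse p$ and that
$\XX_j$ covers every finite subset of $u$. Take $n\ge j$ with $x-F_n\sse z_n$,
and let $s=\hat u\cap F_n$. Then $s\sse\hat t$ for some finite $t\sse u$. As
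$\XX_j$ covers $t$, the choice above was possible, so $\rho(z_{s,j})\in\XX_j$.
Finally,
\[
\hat u\sse s\cup(x-F_n)\sse z_{s,j},
\]
and hence $u\sse\rho(z_{s,j})$.
\end{proof}

\begin{thm}
In $V[\GG]$, $[\om_1]^{<\om}\not\le_T\GG$.
\end{thm}

\begin{proof}
Given $g:[\om_1]^{<\om}\to\GG$, we find $u\in\GG$ that is included in
$g(\{\alpha\})$ for infinitely many $\alpha$. Such a $u$ shows, in $V[\GG]$ as
well as in $V[H]$, that $g$ is not a Tukey map.

Work in $V[H]$, and choose $c_\alpha\in\CC$ with $c_\alpha\sse g(\{\alpha\})$.
Call a finite set \emph{rare} if it is included in $c_\alpha$ for only finitely
many $\alpha$. Since $\om^2$ has countably many finite subsets, there is
$\beta<\om_1$ such that $c_\beta$ has no rare subset. Let
\[
\XX_j=\{c\in\CC:c\sse c_\alpha\text{ for at least $j$ values of }\alpha\}.
\]
As $\CC$ is closed under finite intersections, every $\XX_j$ covers every
finite subset of $c_\beta$. With $p$ as in Lemma~\ref{compact}, the set
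$u=p\cap c_\beta\in\GG$ is covered by every $\XX_j$. So $u\sse c_\alpha$ for
infinitely many $\alpha$.
\end{proof}

\section{Monotone Maps on $\GG$}\label{sec:maps}

Part (5) was proved independently by Dobrinen and by Raghavan. A map $f$ is
\emph{monotone} if $a\sse b$ implies $f(a)\sse f(b)$. For
$\psi:[\om^2]^{<\om}\to\Pset(\om)$ and $u\sse\om^2$, write
\[
\bar\psi(u)=\bigcup\{\psi(s):s\in[u]^{<\om}\}.
\]
The formula for $\psi$ in the next proof is that of \cite{rt}.

\subsection{Counting Tukey Predecessors}

\begin{thm}\label{maps}
Let $f:\GG\to\Pset(\om)$ be a monotone map in $V[\GG]$. There are $p\in\CC$ and
a monotone $\psi:[\om^2]^{<\om}\to\Pset(\om)$ in $V$ such that
$f(u)=\bar\psi(u)$ for all $u\in\CC$ with $u\sse p$.
\end{thm}

\begin{proof}
In $V[H]$, let
\[
\psi(s)=\bigcap\{f(c):s\sse c\in\CC\},\qquad
\XX_j=\{c\in\CC:j\notin f(c)\}.
\]
The map $\psi$ is monotone, and it lies in $V$ because it is coded by a real.
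Take $p$ from Lemma~\ref{compact}, and let $u\in\CC$ with $u\sse p$. Then
$j\notin\bar\psi(u)$ says that $\XX_j$ covers every finite subset of $u$. By
monotonicity, $j\notin f(u)$ says that $\XX_j$ covers $u$. These statements are
equivalent by the choice of $p$.
\end{proof}

\begin{cor}\label{count}
In $V[\GG]$, every ultrafilter $\WW\le_T\GG$ on $\om$ has a base of the form
$\{\bar\psi(a):a\in\GG\}$, where $\psi:[\om^2]^{<\om}\to\Pset(\om)$. Hence
there are only continuum many such $\WW$.
\end{cor}

\begin{proof}
Let $g:\WW\to\GG$ be a Tukey map. For $a\in\GG$, the family
$\{w\in\WW:a\sse g(w)\}$ is bounded, so its intersection $f(a)$ belongs to
$\WW$; an empty intersection is read as $\om$. The map $f$ is monotone, and
$f(g(w))\sse w$. Thus $f$ sends every base of $\GG$ to a base of $\WW$. By
Theorem~\ref{maps}, $f$ agrees with some $\bar\psi$ on a base of $\GG$. Since
$\bar\psi$ is monotone, $\{\bar\psi(a):a\in\GG\}$ is a base of $\WW$. This last
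statement mentions only $\psi$, $\GG$, and $\WW$, so it holds in $V[\GG]$,
where there are continuum many possible $\psi$.
\end{proof}

\subsection{Canonical Forms}

The next two corollaries are not needed for the Main Theorem. They are the
forms in which Dobrinen and Raghavan, respectively, state their canonization
results in \cite{bdr}.

\begin{cor}
In $V[\GG]$, let $f:\GG\to\Pset(\om)$ be monotone. There are a standard
$q\in\GG$ and a monotone $\varphi:[\om^2]^{<\om}\to[\om]^{<\om}$ such that
$f(u)=\bigcup_n\varphi(u\cap(n\times n))$ for all standard $u\sse q$ in $\GG$.
\end{cor}

\begin{proof}
Let $\dot f$ be a $\bP$-name for $f$, and take $p,\psi\in V$ from
Theorem~\ref{maps}. Choose $x\in H$ that forces the conclusion of that theorem
for $\dot f,p,\psi$ and has $\rho(x)\sse p$. Let $q=\rho(x)$. By
Lemma~\ref{proj}(a), any standard $u\sse q$ is $\rho(y)$ for some $y\le x$.
This $y$ forces $\dot f(u)=\bar\psi(u)$, so $u$ forces the same by
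Lemma~\ref{proj}(c). Thus $f(u)=\bar\psi(u)$ if $u\in\GG$. Now put
$\varphi(s)=\{j\in\psi(s):j<|s|\}$.
\end{proof}

For $P\sse[\om^2]^{<\om}$, let $\GG(P)$ be the filter on $P$ generated by the
sets $P_a=P\cap[a]^{<\om}$ for $a\in\GG$. The following deduction is the one
used in \cite{rt,bdr}.

\begin{cor}
In $V[\GG]$, let $\WW\le_T\GG$ be a non-principal ultrafilter on $\om$. There
is a $\sse$-antichain $P$ of nonempty finite subsets of $\om^2$ such that
$\GG(P)\equiv_T\GG$ and $\WW=h(\GG(P))$ for some $h:P\to\om$.
\end{cor}

\begin{proof}
Take $\psi$ from Corollary~\ref{count}. Let $P$ consist of the minimal $s$ with
$\psi(s)\ne\emptyset$, and let $h(s)=\min\psi(s)$. We have $\emptyset\notin P$
because $\psi(\emptyset)\sse\bigcap\WW=\emptyset$. For $a\in\GG$, the set $P_a$
is nonempty and $h[P_a]\sse\bar\psi(a)$. So the proper filter $h(\GG(P))$
includes $\WW$ and therefore equals it. Also $\bigcup P_a\in\GG$, since
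$a-\bigcup P_a$ includes no member of $P$. Thus $a\mapsto P_a$ and
$A\mapsto\bigcup A$ are monotone maps with cofinal range between $\GG$ and
$\GG(P)$, and these filters are Tukey equivalent.
\end{proof}

\section{$\GG$ is not Basically Generated}\label{sec:basic}

Part (6) is due to Raghavan. Lemma~\ref{change} takes the place of his
transfinite construction.

\begin{thm}\label{notbasic}
In $V[\GG]$, the ultrafilter $\GG$ is not basically generated.
\end{thm}

\begin{proof}
Let $\BB\in V[\GG]$ be a base for $\GG$, with a $\bP$-name $\dot\BB$ that every
condition forces to be a base. In $V[H]$, define
\[
S=\{\sq{n,\,b\cap(n\times n)}:n\in\om,\ b\in\BB,\text{ and }
b(i)\notin\VV_i\text{ for all }i<n\}.
\]
We claim that some $b\in\BB$ satisfies $\sq{n,\,b\cap(n\times n)}\in S$ for
every $n$.

Since $\bQ$ adds no reals, densely many $x\in\bQ$ force $S$ to equal a
particular set $S_0\in V$. It suffices to extend each such $x$ to a condition
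forcing the claim. Split $x$ into disjoint sets $x^0,x^1\in\bQ$. As $x^0$
forces $\rho(x^0)\in\GG$, there are $y\le x^0$ and $b\sse\rho(x^0)$ such that
$y$ forces $b\in\dot\BB$. For each $n$, obtain $y_n\le x$ from $y$ by replacing
$y(i)$ with $x^1(i)$ for all $i<n$. By Lemma~\ref{change}, $y_n$ still forces
$b\in\dot\BB$. It also forces $b(i)\notin\VV_i$ for $i<n$, because $b(i)$ is
disjoint from $x^1(i)$. Hence $\sq{n,\,b\cap(n\times n)}\in S_0$. This holds
for every $n$, so $y$ forces the claim.

Take $b$ as in the claim. For each $n$, choose $b_n\in\BB$ that agrees with $b$
on $n\times n$ and has $b_n(i)\notin\VV_i$ for all $i<n$. The sequence
$\sq{b_n}$ converges to $b$, and it lies in $V[\GG]$ because it is coded by a
real. If $X\sse\om$ is infinite, then $c=\bigcap_{n\in X}b_n$ has
$c(i)\notin\VV_i$ for every $i\in\om$. So $c\notin\GG$ by
Proposition~\ref{sum}. Thus $\BB$ does not witness that $\GG$ is basically
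generated.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rmk}
In $V[H]$, the ultrafilter $\GG$ is a sum of P-points. There it is not a weak
P-point, and it is basically generated \cite{dt}. So
Theorems~\ref{wpp} and~\ref{notbasic} depend on the given ultrafilters and the
given base lying in $V[\GG]$. Both proofs use this through
Lemma~\ref{change}.
\end{rmk}

\end{document}
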